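\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ImD}{\mathrm{Im}\,\mathbf{D}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tens}{\mathsf{Tens}}
\newcommand{\PTens}{\mathsf{PTens}}
\newcommand{\tF}{\widetilde{F}}
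\newcommand{\tto}{\twoheadrightarrow}

\begin{document}
\title{Abelian envelopes as categories of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the criterion of Coulembier, Etingof, Ostrik and Pauwels for a pseudo-tensor category to have an abelian envelope with the quotient property. The envelope is written down directly: its objects are the images of morphisms, and tensor products and duals of images are the images of tensor products and duals. No sheaf theory is needed. The proof also shows that the permutability hypothesis is redundant, and that the hypothesis on ind-objects can be replaced by a single equation, over any field and without a braiding.
\end{abstract}

\maketitle

\section*{Introduction}

Many tensor categories are obtained by completing a rigid monoidal category $\bD$ which is only pseudo-abelian. The universal completion, when there is one, is the abelian envelope of $\bD$. An envelope has the quotient property when each of its objects is a quotient of an object of $\bD$; one also says that $\bD$ is strongly generating in it. Not every envelope is of this kind, by recent work of Flake, Gruber and Heidersdorf \cite{FGH}, but those which are admit an intrinsic characterisation, due to Coulembier, Etingof, Ostrik and Pauwels \cite[Theorem~3.2.1]{CEOP}. Their result is the equivalence of (1) and (2) below, together with the assertion that $\bT$ is the envelope. We give it a new proof, which passes through condition~(3).

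\begin{thmA}\label{ThmA}
For a pseudo-tensor category $\bD$ over a field $k$, the following conditions are equivalent.
\begin{enumerate}
\item $\bD$ is strongly generating in a tensor category $\bT$.
\item
\begin{enumerate}
\item Each nonzero $u:U\to\unit$ in $\bD$ is the coequaliser of $u\otimes U$ and $U\otimes u$.
\item {\rm (Permutability.)} For each nonzero $u:U\to\unit$ and each object $X$ in $\bD$, there are a nonzero $v:V\to\unit$ and a morphism $t:V\to X\otimes U\otimes X^\ast$ in $\bD$ with $(X\otimes u\otimes X^\ast)\circ t=\co_X\circ v$.
\item For each morphism $f$ in $\bD$ there are nonzero $M_1,M_2\in\Ind\bD$ for which $M_1\otimes f$ and $f\otimes M_2$ are split.
\end{enumerate}
\item Condition {\rm (2)(a)} holds, and for each $f:X\to Y$ in $\bD$ there are a nonzero $u:U\to\unit$ and a morphism $g:U\otimes Y\to X$ in $\bD$ with
$$f\circ g\circ (U\otimes f)\;=\;u\otimes f.$$
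\end{enumerate}
Any tensor category $\bT$ as in {\rm (1)} is the abelian envelope of $\bD$.
\end{thmA}

The proof in \cite{CEOP} takes place in a category of sheaves for a linear Grothendieck topology on $\bD$. It imports from \cite{Co2} the sheafification, a biclosed monoidal structure on sheaves, the description of the compact objects and the universal property. It then shows that the tensor product of sheaves is exact and that compact sheaves are rigid.

We bypass these steps. In an envelope with the quotient property, every object is the image of some $f:X\to Y$ in $\bD$. This image can be described inside $\bD$, as the presheaf $I_f$ of those morphisms to $Y$ which are annihilated by everything that annihilates $f$. We take the $I_f$ as our objects and set
$$I_f\otimes I_{f'}=I_{f\otimes f'},\qquad (I_f)^\ast=I_{f^\ast}.$$
Two short lemmas, \ref{LemEl} and~\ref{LemHom}, compute the elements of $I_f$ and the morphisms out of it. The axioms of a tensor category and the universal property are read off from them. In particular, the equation in (3) says precisely that $I_f$ has a coevaluation. Ind-objects occur only in Section~\ref{SecCrit}, where condition (2)(c) itself has to be dealt with.

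Several ingredients are not new. Treating arrows as formal images goes back to Freyd's abelian envelope of a triangulated category \cite{Fr}, see also \cite[\S A.6.3]{Ku}. There morphisms lift to commutative squares; here they lift only after composition with an epimorphism, and (2)(a) is used to descend them. The equation in (3) is an adjoint form of the one in \cite[Corollary~2.4.6 and Theorem~3.2.3]{CEOP}, where it was shown to be sufficient for symmetric categories in characteristic zero. Our proof of the easier implication (1)$\Rightarrow$(2) follows \cite{CEOP} and \cite[\S 4.1]{Co2}. The universal property is due to Coulembier \cite[Corollary~4.4.4]{Co2}, after \cite[Theorem~9.2.2]{EHS}, and is reproved here. Other constructions of envelopes use splitting objects inside $\bD$, see \cite{BEO, Co1} and the simplification in \cite{FLP} for envelopes with enough projectives, or sheaves on auxiliary categories, see \cite{Co3}. No result from these papers enters our proofs.

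Section~\ref{SecPrel} fixes conventions. Section~\ref{SecIm} constructs the tensor category of images and Section~\ref{SecUni} proves its universal property. Section~\ref{SecCrit} completes the proof of Theorem~\ref{ThmA}.

\section{Preliminaries}\label{SecPrel}

We fix a field $k$. Composition is usually written as juxtaposition, and an object also denotes its identity morphism. We assume monoidal categories to be strict and suppress the structure isomorphisms of monoidal functors.

\subsection{Pseudo-tensor categories and envelopes}

\subsubsection{} Our terminology is that of \cite{CEOP}. A {\bf pseudo-tensor category} is an essentially small, additive, idempotent complete, $k$-linear monoidal category with $\End(\unit)=k$, in which each object $X$ has a left dual $X^\ast$ and a right dual ${}^\ast X$. If it is abelian, it is a {\bf tensor category}. A {\bf tensor functor} is an exact $k$-linear monoidal functor between tensor categories. A morphism $f$ is {\bf split} if $fsf=f$ for some $s$.

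Let $\bD$ be a pseudo-tensor category, embedded in a tensor category $\bT$ by a fully faithful $k$-linear monoidal functor. Then $\bT$ is the {\bf abelian envelope} of $\bD$ if, for all tensor categories~$\bT_1$, restriction
$$\Tens(\bT,\bT_1)\;\to\;\PTens^{faith}(\bD,\bT_1)$$
is an equivalence from tensor functors to faithful $k$-linear monoidal functors. On both sides the morphisms are the monoidal natural transformations. We call $\bD$ {\bf strongly generating} in $\bT$ if all objects of $\bT$ are quotients of objects of $\bD$. By duality they are then also subobjects of objects of $\bD$, and hence images of morphisms in $\bD$.

\subsubsection{}\label{Duals} We recall some formal properties of duals, see \cite[\S 2.10]{EGNO}. The functors $X\otimes-$ and $-\otimes X$ have adjoints on both sides. Hence they preserve coequalisers, a tensor product of epimorphisms is an epimorphism, and in a tensor category $\otimes$ is exact in each variable. The functor $(-)^\ast$ is an anti-autoequivalence which reverses tensor products. For $f:X\to Y$ we put
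\begin{align*}
\co_f&:=(f\otimes X^\ast)\,\co_X=(Y\otimes f^\ast)\,\co_Y\;:\;\unit\to Y\otimes X^\ast,\\
\ev_f&:=\ev_Y\,(Y^\ast\otimes f)=\ev_X\,(f^\ast\otimes X)\;:\;Y^\ast\otimes X\to\unit.
\end{align*}
These correspond to $f$ under adjunction, so they are nonzero if $f$ is. Under the canonical identification $(Y^\ast\otimes X)^\ast\simeq X^\ast\otimes Y^{\ast\ast}$ we have $(\ev_f)^\ast=\co_{f^\ast}$.

\subsection{Two standard facts}

The first is well known, compare \cite[Proposition~1.17]{DM}. We include a proof which needs neither a braiding nor finite length.

\begin{lemma}\label{LemUnit}
In a tensor category, each nonzero morphism $U\to\unit$ is an epimorphism. Tensor functors are faithful.
\end{lemma}
\begin{proof}
Take $0\neq L\subset\unit$ and put $Q=\unit/L$. The object $L\otimes Q$ is the image of the zero morphism $L\otimes\unit\to\unit\otimes Q$, so it vanishes. Since $0\to Q^\ast\to\unit\to L^\ast\to0$ is exact, $L\otimes Q^\ast\otimes Q\subset L\otimes Q$ vanishes, and so does the retract $L\otimes Q^\ast$ of $L\otimes Q^\ast\otimes Q\otimes Q^\ast$. Thus $L\simeq L\otimes L^\ast$, and $\co_L$ gives a nonzero morphism $\unit\to L$. Its composite with $L\subset\unit$ is a nonzero scalar, so $L=\unit$.

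If $f\neq0$, a tensor functor therefore sends $\ev_f$ to an epimorphism onto $\unit\neq 0$, so it cannot annihilate $f$.
\end{proof}

The second is familiar from the theory of exact categories in the sense of Puppe \cite{Pu}.

\begin{lemma}\label{LemAb}
An additive category in which each morphism is a cokernel followed by a kernel is abelian.
\end{lemma}
\begin{proof}
Write $\varphi=me$, with $m$ a kernel and $e$ the cokernel of some $\alpha$. Write also $\alpha=m'e'$, with $e'$ a cokernel and $m'$ the kernel of some $\beta$. Then $em'=0$ and $\beta$ factors through $e$. Hence $m'$ is a kernel of $e$, and thus of $\varphi$. If $\varphi$ is a monomorphism, then $\alpha=0$, so $e$ is invertible and $\varphi$ is a kernel. Dually, cokernels exist and each epimorphism is a cokernel.
\end{proof}

\section{The category of images}\label{SecIm}

\subsection{Definition and main statement}

\subsubsection{}\label{Hyp} In this section and the next, $\bD$ is a pseudo-tensor category which satisfies condition (3) of Theorem~\ref{ThmA}. For a nonzero $u:U\to\unit$ and an object $W$, we write $u_W:=u\otimes W$. This is natural in $W$, and by (2)(a) and \ref{Duals} it is the cokernel of
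$$\delta_W:=u\otimes U\otimes W-U\otimes u\otimes W\;:\;U\otimes U\otimes W\to U\otimes W.$$
In particular $u_W$ is an epimorphism. For each $f:X\to Y$ we choose $u$ and $g$ as in (3), so that
\begin{equation}\label{eqS}
f\,u_X\;=\;f\,g\,(U\otimes f).
\end{equation}

\subsubsection{} We identify $X\in\bD$ with the $k$-linear presheaf $\bD(-,X)$. For a presheaf $P$ we write $y\in P$ if $y\in P(W)$ for some $W$. To $f:X\to Y$ we attach subpresheaves $K_f\subset X$ and $I_f\subset Y$:
\begin{align*}
K_f(W)&=\{a:W\to X\mid fa=0\},\\
I_f(W)&=\{y:W\to Y\mid by=0\text{ for all $b:Y\to Z$ in $\bD$ with $bf=0$}\}.
\end{align*}
Clearly $f\in I_f$, and $y\in I_f$ implies $I_y\subset I_f$. If $ye\in I_f$ for an epimorphism $e$, then $y\in I_f$. The two notions are exchanged by duality: for $p:X\to Z$,
\begin{equation}\label{eqDual}
K_f\subset K_p\quad\Longleftrightarrow\quad p^\ast\in I_{f^\ast}.
\end{equation}

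\begin{definition}
The {\bf category of images} $\ImD$ has one object $I_f$ for each morphism $f$ in $\bD$. Its morphisms are the morphisms of presheaves.
\end{definition}

This category is essentially small and $k$-linear, and it is additive because $I_{f\oplus f'}=I_f\oplus I_{f'}$. By Yoneda's lemma it contains $\bD$ as the full subcategory on the objects $X=I_{\id_X}$. Each $f:X\to Y$ factors as
$$X\xrightarrow{\ \pi_f\ }I_f\xrightarrow{\ \iota_f\ }Y,$$
where $\pi_f(\id_X)=f$ and $\iota_f$ is the inclusion.

\begin{theorem}\label{ThmIm}
With the tensor product $I_f\otimes I_{f'}=I_{f\otimes f'}$, the category $\ImD$ is a tensor category in which $\bD$ is strongly generating.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Elements and morphisms}

Fix $f:X\to Y$, with $u$ and $g$ as in \eqref{eqS}, and put
$$\kappa_f\;:=\;u_X-g\,(U\otimes f)\;:\;U\otimes X\to X.$$

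\begin{lemma}\label{LemEl}
We have $K_f=I_{\kappa_f}$, and $I_f=K_{\lambda}$ for some morphism $\lambda$ with source $Y$. Moreover, the following conditions on $y:W\to Y$ are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $y\in I_f$;
\item $y\,u_W=f\,g\,(U\otimes y)$;
\item $ye=fa$ for some epimorphism $e$ and some morphism $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda:Y\to{}^\ast U\otimes Y$ correspond under adjunction to $u_Y-fg:U\otimes Y\to Y$. Since $yu_W=u_Y(U\otimes y)$, condition (ii) is equivalent to $\lambda y=0$. By \eqref{eqS} we have $\lambda f=0$, so (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are clear. This also shows that $I_f=K_\lambda$.

By \eqref{eqS} we have $f\kappa_f=0$, so $I_{\kappa_f}\subset K_f$. Conversely, if $a\in K_f(W)$ then $a\,u_W=\kappa_f(U\otimes a)$, whence $a\in I_{\kappa_f}$.
\end{proof}

\begin{lemma}\label{LemHom}
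For any morphism $h$ in $\bD$, the assignment $\varphi\mapsto\varphi(f)$ is a bijection
$$\Hom(I_f,I_h)\;\xrightarrow{\ \sim\ }\;\{p\in I_h(X)\mid K_f\subset K_p\}.$$
\end{lemma}
\begin{proof}
Take $\varphi:I_f\to I_h$ and put $p=\varphi(f)$. Then $pa=\varphi(fa)$ for all $a$, so $K_f\subset K_p$. Applying $\varphi$ to \ref{LemEl}(ii) gives
\begin{equation}\label{eqPhi}
\varphi(y)\,u_W\;=\;p\,g\,(U\otimes y),\qquad\text{for }y\in I_f(W).
\end{equation}
As $u_W$ is an epimorphism, $p$ determines $\varphi$.

Conversely, take $p\in I_h(X)$ with $K_f\subset K_p$, and $y\in I_f(W)$. For $a:=g(U\otimes y)$ we have $fa\delta_W=yu_W\delta_W=0$, and hence $pa\delta_W=0$. Since $u_W$ is the cokernel of $\delta_W$, equation~\eqref{eqPhi} has a unique solution $\varphi(y)$. It lies in $I_h$ because $\varphi(y)u_W$ does. By uniqueness, $\varphi$ is linear in $y$ and natural in $W$. Finally $p\kappa_f=0$, which says that $\varphi(f)=p$.
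\end{proof}

In particular $\pi_f$ is an epimorphism in $\ImD$. Of course $\iota_f$ is a monomorphism.

\subsection{Kernels and cokernels}

\begin{prop}\label{PropAb}
The category $\ImD$ is abelian. A morphism $\varphi:I_f\to I_h$, with $p:=\varphi(f)$, has image $I_p\subset I_h$ and kernel $I_{f\kappa_p}\subset I_f$.
\end{prop}
\begin{proof}
By Lemma~\ref{LemHom}, $\varphi$ is the composite of a morphism $\bar\varphi:I_f\to I_p$, with $\bar\varphi(f)=p$, and the inclusion $I_p\subset I_h$. Write $I_p=K_\lambda$ as in Lemma~\ref{LemEl}. The inclusion is then the kernel of $\lambda\iota_h$, already in the category of presheaves.

We claim that $\bar\varphi$ is the cokernel of $\pi_f\kappa_p$. Let $\psi$ be a morphism in $\ImD$ with source $I_f$, and put $q=\psi(f)$. Then $\psi\pi_f\kappa_p=0$ means that $q\kappa_p=0$, or equivalently that $K_p=I_{\kappa_p}$ is contained in $K_q$. By Lemma~\ref{LemHom} this happens exactly when $\psi$ factors through $\bar\varphi$, and the factorisation is unique. This proves the claim.

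By Lemma~\ref{LemAb} the category is abelian, and the image of $\varphi$ is $I_p$. The kernel of $\varphi$ is the image of $\pi_f\kappa_p$, which by what we just proved is $I_{f\kappa_p}$.
\end{proof}

\subsection{Tensor products and duals}

\subsubsection{}\label{Tensor} Take $y\in I_f$ and $y'\in I_{f'}$, and write $ye=fa$ and $y'e'=f'a'$ as in \ref{LemEl}(iii). Then $e\otimes e'$ is an epimorphism and
\begin{equation}\label{eqT}
(y\otimes y')(e\otimes e')\;=\;(f\otimes f')(a\otimes a'),
\end{equation}
so $y\otimes y'\in I_{f\otimes f'}$. By \eqref{eqDual} it follows that, dually, $K_f\subset K_p$ and $K_{f'}\subset K_{p'}$ imply $K_{f\otimes f'}\subset K_{p\otimes p'}$.

Given $\varphi:I_f\to I_h$ and $\varphi':I_{f'}\to I_{h'}$, Lemma~\ref{LemHom} therefore provides a unique morphism
$$\varphi\otimes\varphi':I_{f\otimes f'}\to I_{h\otimes h'}\qquad\text{with}\qquad f\otimes f'\mapsto\varphi(f)\otimes\varphi'(f').$$
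Applying it to \eqref{eqT} and cancelling $e\otimes e'$, we find
$$(\varphi\otimes\varphi')(y\otimes y')\;=\;\varphi(y)\otimes\varphi'(y').$$
Hence $\otimes$ respects composition. It is visibly bilinear, preserves identities, is strictly associative with unit $\unit$, and extends the tensor product of $\bD$. Moreover
\begin{equation}\label{eqPi}
\pi_f\otimes\pi_{f'}=\pi_{f\otimes f'}\qquad\text{and}\qquad\iota_f\otimes\iota_{f'}=\iota_{f\otimes f'},
\end{equation}
so these are respectively an epimorphism and a monomorphism.

\begin{prop}\label{PropDual}
For $f:X\to Y$ in $\bD$, the object $B:=I_{f^\ast}$ is a left dual of $A:=I_f$.
\end{prop}
\begin{proof}
Write $f=\iota\pi$ and $f^\ast=\iota'\pi'$ for the factorisations through $A$ and $B$. Put $\hat g=(g\otimes Y^\ast)(U\otimes\co_Y):U\to X\otimes Y^\ast$. By \eqref{eqS},
$$(f\otimes f^\ast)\,\hat g\;=\;\bigl(fg(U\otimes f)\otimes X^\ast\bigr)(U\otimes\co_X)\;=\;\co_f\,u.$$
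So $\co_f\in I_{f\otimes f^\ast}$. The same statement for $f^\ast$ reads $(\ev_f)^\ast\in I_{(f^\ast\otimes f)^\ast}$, which by \eqref{eqDual} means $K_{f^\ast\otimes f}\subset K_{\ev_f}$. By Lemma~\ref{LemHom} we obtain $c:\unit\to A\otimes B$ and $d:B\otimes A\to\unit$ with
$$(\iota\otimes\iota')\,c=\co_f\qquad\text{and}\qquad d\,(\pi'\otimes\pi)=\ev_f.$$
Insert the two expressions for each of $\co_f$ and $\ev_f$ from \ref{Duals}, and cancel the monomorphisms and epimorphisms \eqref{eqPi}. This gives
\begin{align*}
(A\otimes\iota')\,c&=(\pi\otimes X^\ast)\,\co_X,& d\,(B\otimes\pi)&=\ev_X\,(\iota'\otimes X),\\
(\iota\otimes B)\,c&=(Y\otimes\pi')\,\co_Y,& d\,(\pi'\otimes A)&=\ev_Y\,(Y^\ast\otimes\iota).
\end{align*}
The two rows yield, respectively,
\begin{align*}
(A\otimes d)(c\otimes A)\,\pi&=(A\otimes\ev_X)(A\otimes\iota'\otimes X)(c\otimes X)=\pi\,(X\otimes\ev_X)(\co_X\otimes X)=\pi,\\
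(d\otimes B)(B\otimes c)\,\pi'&=(\ev_Y\otimes B)(Y^\ast\otimes\iota\otimes B)(Y^\ast\otimes c)=\pi'\,(\ev_Y\otimes Y^\ast)(Y^\ast\otimes\co_Y)=\pi'.
\end{align*}
Since $\pi$ and $\pi'$ are epimorphisms, $c$ and $d$ satisfy both snake identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIm}]
By Proposition~\ref{PropAb} and \ref{Tensor}, $\ImD$ is abelian and monoidal, with $\bD$ as a full monoidal subcategory. In particular $\End(\unit)=k$. Left duals exist by Proposition~\ref{PropDual}. The arrows $f$ and $({}^\ast f)^\ast$ are isomorphic, so $I_f$ is a left dual of $I_{{}^\ast f}$, and right duals exist too. Finally, $I_f$ is a quotient of $X$ via $\pi_f$.
\end{proof}

\section{The universal property}\label{SecUni}

We keep the assumptions of \ref{Hyp}.

\subsection{Extending monoidal functors}

\begin{theorem}\label{ThmUni}
The tensor category $\ImD$ is the abelian envelope of $\bD$. If $\bD$ is strongly generating in a tensor category $\bT$, the inclusion extends to a monoidal equivalence $\ImD\simeq\bT$.
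\end{theorem}
\begin{proof}
{\em Extension of functors.} Let $F:\bD\to\bT_1$ be a faithful $k$-linear monoidal functor to a tensor category. For a nonzero $u:U\to\unit$, Lemma~\ref{LemUnit} shows that $Fu$ is an epimorphism, and hence so is each $Fu_W$. For $f:X\to Y$ we claim that
\begin{equation}\label{eqF}
\im Fy\subset\im Ff\ \text{ for all }y\in I_f,\qquad\text{and}\qquad\im F\kappa_f=\ker Ff.
\end{equation}
The inclusion follows from \ref{LemEl}(ii). For the equality, put $N=\ker Ff$. Then $\im F\kappa_f\subset N$ since $f\kappa_f=0$, while $F\kappa_f$ restricts on $FU\otimes N$ to the epimorphism $Fu\otimes N:FU\otimes N\tto N$.

Put $\tF(I_f)=\im Ff$, and regard $Fy$, for $y\in I_f$, as a morphism to $\im Ff$. Consider $\varphi:I_f\to I_h$ and $p=\varphi(f)$. We have $p\in I_h$ and $p\kappa_f=0$. By \eqref{eqF}, $Fp$ thus induces a unique morphism $\tF\varphi:\im Ff\to\im Fh$ with $\tF\varphi\circ Ff=Fp$. Precomposing with $Fu_W$, and using \ref{LemEl}(ii) and \eqref{eqPhi}, we see that
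$$\tF\varphi\circ Fy=F(\varphi(y))\qquad\text{for all }y\in I_f(W).$$
Hence $\tF$ is a $k$-linear functor extending $F$. As $\otimes$ is exact in $\bT_1$, the monoidal structure of $F$ induces isomorphisms $\im Ff\otimes\im Ff'\simeq\im F(f\otimes f')$. Their naturality and coherence are checked after precomposition with tensor products of the epimorphisms $FX\tto\im Ff$, where they reduce to those of $F$. So $\tF$ is monoidal.

By Proposition~\ref{PropAb} and \eqref{eqF}, $\tF$ sends the kernel of $\varphi$ to
$$\im F(f\kappa_p)\;=\;Ff(\ker Fp)\;=\;\ker\tF\varphi.$$
Thus $\tF$ is left exact. A monoidal functor commutes with $(-)^\ast$, so $\tF$ is exact.

\smallskip
{\em Extension of natural transformations.} Let $G,H:\ImD\to\bT_1$ be tensor functors. Their restrictions to $\bD$ are faithful by Lemma~\ref{LemUnit}; let $\eta$ be a monoidal natural transformation between these restrictions. By exactness, $G(I_f)$ and $H(I_f)$ are the images of $Gf$ and $Hf$. So there is a unique $\eta_{I_f}:G(I_f)\to H(I_f)$ with
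$$\eta_{I_f}\circ G\pi_f=H\pi_f\circ\eta_X\qquad\text{and}\qquad H\iota_f\circ\eta_{I_f}=\eta_Y\circ G\iota_f,$$
and any extension of $\eta$ must take this value. Naturality with respect to $\varphi:I_f\to I_h$ can be checked after composition with $G\pi_f$ and $H\iota_h$, where it becomes naturality of $\eta$ with respect to the morphism $\iota_h\varphi\pi_f$ of $\bD$. The extension is monoidal by \eqref{eqPi}. This proves the first assertion.

\smallskip
{\em Uniqueness.} Let $F$ be the inclusion of $\bD$ in a tensor category $\bT$ in which it is strongly generating. Then $\tF$ is faithful by Lemma~\ref{LemUnit}. It is essentially surjective because each object of $\bT$ is the image of a morphism in $\bD$. Given $f:X\to Y$ and $h:X'\to Y'$ in $\bD$, and $t:\im f\to\im h$ in $\bT$, the composite
$$p:\;X\tto\im f\xrightarrow{\ t\ }\im h\hookrightarrow Y'$$
lies in $\bD$ and satisfies $p\in I_h$ and $K_f\subset K_p$. The morphism $I_f\to I_h$ given by Lemma~\ref{LemHom} is sent to $t$, so $\tF$ is full.
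\end{proof}

\subsection{Symmetric envelopes}

\begin{remark}\label{RemSym}
Suppose that $\bD$ has a braiding $\beta$. It identifies the arrows $f\otimes f'$ and $f'\otimes f$, so $\beta_{Y,Y'}$ restricts to an isomorphism $I_f\otimes I_{f'}\to I_{f'}\otimes I_f$. Evaluation at $f\otimes f'$ shows that these isomorphisms are natural. The hexagon axioms, and the symmetry axiom if $\beta$ satisfies it, follow by composing with the monomorphisms \eqref{eqPi}. Composing with the epimorphisms \eqref{eqPi} shows that a tensor functor out of $\ImD$ is braided as soon as its restriction to $\bD$ is. Hence $\ImD$ is also the envelope among braided, respectively symmetric, categories.
\end{remark}

\section{The criterion}\label{SecCrit}

Now $\bD$ is an arbitrary pseudo-tensor category.

\subsection{Ind-objects}

\subsubsection{}\label{IndFacts} We use the following general facts, see \cite[Chapters~6, 8 and~9]{KS}. Adjunctions and fully faithful functors extend to ind-completions. For an essentially small abelian category $\bT$, the category $\Ind\bT$ is a Grothendieck category, so it has exact filtered colimits and enough injectives, and $\bT\to\Ind\bT$ is exact. Each $J\in\Ind\bT$ is the colimit of the filtered category $\bT/J$ of morphisms $A\to J$ with $A\in\bT$.

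\begin{lemma}\label{LemInj}
If $\bD$ is strongly generating in a tensor category $\bT$, there is a nonzero $M\in\Ind\bD$ such that $M\otimes f$ and $f\otimes M$ are split for all morphisms $f$ in $\bD$.
\end{lemma}
\begin{proof}
Let $J\in\Ind\bT$ be nonzero and injective. For $A\in\bT$ the functor $-\otimes A$ on $\Ind\bT$ has the exact left adjoint $-\otimes{}^\ast A$, so $J\otimes A$ is injective. For $f:X\to Y$, the exact functor $J\otimes-$ therefore sends $\ker f\subset X$ and $\im f\subset Y$ to split monomorphisms. Hence $J\otimes f$ is split, and so is $f\otimes J$ by the same argument.

Each $A\in\bT$ embeds in an object of $\bD$, so by injectivity each $A\to J$ factors through an object of $\bD$. The full subcategory $\bD/J$ of $\bT/J$ is thus filtered and cofinal. Consequently $J$ is the image of some $M$ under the fully faithful functor $\Ind\bD\to\Ind\bT$.
\end{proof}

\begin{lemma}\label{LemLoc}
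Let $f:X\to Y$ be a morphism in $\bD$ such that $M\otimes f$ is split for some nonzero $M\in\Ind\bD$. Then $fg(U\otimes f)=u\otimes f$ for some nonzero $u:U\to\unit$ and some $g:U\otimes Y\to X$.
\end{lemma}
\begin{proof}
Write $M$ as a filtered colimit of objects $M_i\in\bD$, with canonical morphisms $m_i:M_i\to M$, and fix $i$ with $m_i\neq0$. Choose $s$ with $(M\otimes f)s(M\otimes f)=M\otimes f$. By the definition of morphisms in $\Ind\bD$, there are a transition morphism $t:M_i\to M_j$ and $s':M_i\otimes Y\to M_j\otimes X$ with $s(m_i\otimes Y)=(m_j\otimes X)s'$. The two sides of
$$(M_j\otimes f)\,s'\,(M_i\otimes f)\;=\;t\otimes f$$
agree after composition with $m_j\otimes Y$, so after increasing $j$ we may assume that they are equal. Here $t\neq0$, because $m_jt=m_i$. Now take $U=M_j^\ast\otimes M_i$, $u=\ev_t$ and $g=(\ev_{M_j}\otimes X)(M_j^\ast\otimes s')$. The required equation is the adjoint of the displayed one.
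\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Assume (1), and let $u:U\to\unit$ be nonzero. By Lemma~\ref{LemUnit} it is an epimorphism in $\bT$; let $N$ be its kernel. The morphism $u\otimes U-U\otimes u$ has image contained in $N$, and it restricts on $U\otimes N$ to the epimorphism $u\otimes N:U\otimes N\tto N$. So its cokernel is $u$, both in $\bT$ and in the full subcategory $\bD$. This is (2)(a). For (2)(b), pull back the epimorphism $X\otimes u\otimes X^\ast$ along $\co_X$, and write the pullback as a quotient of some $V\in\bD$. The resulting $v:V\to\unit$ is an epimorphism, hence nonzero. Condition (2)(c) holds by Lemma~\ref{LemInj}.

Lemma~\ref{LemLoc} shows that (2) implies (3), and Theorem~\ref{ThmIm} shows that (3) implies (1). The last assertion follows from Theorem~\ref{ThmUni}, which applies since (1) implies (3).
\end{proof}

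\begin{remark}
\begin{enumerate}
\item The implication (2)$\Rightarrow$(3) uses neither (2)(b) nor the object $M_2$, so both can be dropped from the criterion. This was observed in \cite[Remark~3.2.2]{CEOP} for the case where $M_1$ can be chosen in $\bD$. Together with Remark~\ref{RemSym}, it gives the symmetric form of the criterion, \cite[Theorem~A]{CEOP}.
\item By adjunction, the second part of (3) is equivalent to the existence of a nonzero $v:\unit\to V$ and of $g':Y\to V\otimes X$ with $(V\otimes f)g'f=v\otimes f$. Hence \cite[Theorem~3.2.3]{CEOP} holds without its assumptions that $\bD$ be symmetric and that $k$ have characteristic zero.
\end{enumerate}
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023). arXiv:2003.10499.

\bibitem[Co1]{Co1} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

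\bibitem[Co2]{Co2} K.~Coulembier: Additive Grothendieck pretopologies and presentations of tensor categories. arXiv:2011.02137.

\bibitem[Co3]{Co3} K.~Coulembier: Homological kernels of monoidal functors. arXiv:2107.02374.

\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels: Monoidal abelian envelopes with a quotient property. J. Reine Angew. Math. 794 (2023). arXiv:2103.00094.

\bibitem[DM]{DM} P.~Deligne, J.S.~Milne: Tannakian categories. Lecture Notes in Mathematics 900, Springer, 1982, 101--228.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova: Deligne categories and the limit of categories $Rep(GL(m|n))$. Int. Math. Res. Not. 2020, no.~15, 4602--4666.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik: Tensor categories. Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[FGH]{FGH} J.~Flake, J.~Gruber, T.~Heidersdorf: An abelian envelope without the quotient property. arXiv:2609.17467.

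\bibitem[FLP]{FLP} J.~Flake, R.~Laugwitz, S.~Posur: Monoidal adjunctions and abelian envelopes. arXiv:2601.16092.

\bibitem[Fr]{Fr} P.~Freyd: Stable homotopy. Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira: Categories and sheaves. Grundlehren der mathematischen Wissenschaften 332, Springer, 2006.

\bibitem[Ku]{Ku} M.~K\"unzer: Heller triangulated categories. arXiv:math/0508565.

\bibitem[Pu]{Pu} D.~Puppe: Korrespondenzen in abelschen Kategorien. Math. Ann. 148 (1962), 1--30.

\end{thebibliography}
\end{document}
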